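\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\Lo}{\mathscr L}
\newcommand{\Mo}{\mathscr M}
\newcommand{\So}{\mathscr S}
\newcommand{\K}{\mathscr K}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal operators on two-step groups]{Calder\'on-Zygmund estimates for nonlocal operators\\ on two-step nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators
\[
\Lo u=-\sum_j X_j^2u-X_0u-\frac12\int\big(u(xh)+u(xh^{-1})-2u(x)\big)\,\nu(dh)
\]
on a two-step nilpotent Lie group, where the $X_j$ are left-invariant vector fields and $\nu$ is an arbitrary symmetric L\'evy measure. We prove that, for $1<p<\infty$, the drift and every portion of the diffusion and of the jumps are controlled in $L^p$ by $\Lo u$. We also prove that the associated Riesz transform is bounded for $2\le p<\infty$. No scaling, smoothness or nondegeneracy is assumed, and the constants depend on $p$ alone. The main difficulty is the range $p>2$, which we treat by means of a random noise in the centre of the group.
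\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

In the mid-seventies Folland \cite{Fo} and Rothschild and Stein \cite{RS} developed the $L^p$ theory of the operators $\sum X_j^2+X_0$ in H\"ormander's theorem \cite{Ho}. For a homogeneous hypoelliptic operator on a nilpotent group, its central result is the inequality
\[
\|X_iX_ju\|_p+\|X_0u\|_p\le C\,\Big\|\sum X_j^2u+X_0u\Big\|_p,\qquad 1<p<\infty.
\]
The proof uses dilations and a smooth fundamental solution. Thirty years later Ba\~nuelos and Bogdan \cite{BB} found that in $\R^N$ an inequality of this kind needs neither. They showed that a symmetric L\'evy operator, however singular, controls in $L^p$ any operator obtained by modulating its jumps, with a constant depending only on $p$. The present paper is concerned with the same phenomenon when the jumps do not commute.

Let $\G$ be a simply connected nilpotent Lie group of step at most two, and let $X_0,\dots,X_m$ be left-invariant vector fields. Let $\nu$ be a measure on $\G\setminus\{e\}$, invariant under inversion, with $\int\min\{1,|\log h|^2\}\,\nu(dh)<\infty$. We consider
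\begin{equation}\label{L}
\Lo u(x)=-\sum_{j=1}^mX_j^2u(x)-X_0u(x)-\frac12\int\big(u(xh)+u(xh^{-1})-2u(x)\big)\,\nu(dh).
\end{equation}
Given a real symmetric matrix $(a_{ij})$ of operator norm at most one, and a Borel function $b$ with $|b|\le1$, we set
\begin{equation}\label{M}
\Mo u(x)=-\sum_{i,j=1}^ma_{ij}X_iX_ju(x)-\frac12\int\big(u(xh)+u(xh^{-1})-2u(x)\big)\,b(h)\,\nu(dh).
\end{equation}

Two examples should be kept in mind. The first is $\sum_jc_j(-X_j^2)^{s_j}-X_0$ on a Heisenberg group, with $c_j>0$ and unrelated orders $0<s_j\le1$. Its kernel is carried by finitely many curves, and it need not be homogeneous. The second comes from the Kolmogorov operator $\K=\Delta_v+\langle v,\nabla_x\rangle-\partial_t$, which is left-invariant on a two-step group. Garofalo and Tralli \cite{GT} constructed the fractional powers, and solved the extension problem, for the class $\operatorname{tr}(Q\nabla^2)+\langle BX,\nabla\rangle-\partial_t$ that contains $\K$. They singled out a Calder\'on-Zygmund theory as one of the missing parts of the subject. When $B^2=0$ the negatives of these operators have the form \eqref{L}. So do the symmetric parts of their fractional powers, and the operators obtained by replacing the diffusion with any symmetric L\'evy noise.

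We have two main results. The first one, Theorem \ref{T:CZ}, states that
\begin{equation}\label{CZ}
\|\Mo u\|_p+\|X_0u\|_p\le C_p\|\Lo u\|_p,\qquad 1<p<\infty.
\end{equation}
The second one, Theorem \ref{T:R}, concerns the nonlocal gradient
\[
\Gamma(u)(x)=\sum_{j=1}^m|X_ju(x)|^2+\frac12\int|u(xh)-u(x)|^2\,\nu(dh)
\]
and the square root of $\Lo$. It states that
\begin{equation}\label{R}
\|\Gamma(u)^{1/2}\|_p\le C_p\|\Lo^{1/2}u\|_p,\qquad 2\le p<\infty.
\end{equation}
In both inequalities $C_p$ is independent of the group, of its dimension, of the vector fields and of $\nu$. The restriction $p\ge2$ in \eqref{R} is needed already in the commutative case, see \cite{LP1}.

Let us compare these statements with what is known. For degenerate Ornstein-Uhlenbeck operators global $L^p$ estimates were proved in \cite{BCLP}. Nonlocal kinetic and Kolmogorov operators were treated in \cite{CZ}, \cite{HMP}, see also \cite{AN}, and very singular operators in $\R^N$ in \cite{DR}. In these works the noise is nondegenerate of a fixed order, and the jumps commute with one another. For non-commuting jumps, G\l owacki \cite{Gl} proved maximal $L^2$ estimates for dilation-homogeneous operators. Alexopoulos \cite{Al} studied Riesz transforms of finitely supported random walks, with constants that depend on the walk. The martingale transforms of Applebaum and Ba\~nuelos \cite{AB} make sense on every Lie group. They control operators of the form $\int e^{-t\Lo}\Mo e^{-t\Lo}dt$, which give $\Mo\Lo^{-1}$ when $\Mo$ and $\Lo$ commute, but not in general.

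On abelian groups \eqref{R} goes back to Lust-Piquard \cite{LP1}, see also \cite{JMP}. For sub-Laplacians, dimension-free bounds were proved on groups of Heisenberg type in \cite{CMZ}, \cite{LP2}, \cite{Ba}. Recently Mao, Wang and Zhang \cite{MWZ} showed that on general stratified groups a universal bound holds for $p\le2$ and fails for every $p>2$. They asked whether it survives under a restriction on the step. The case $\nu=0$, $X_0=0$ of \eqref{R} gives a positive answer in step two, and their example shows that some such restriction is necessary.

The substance of the paper is the range $p>2$. When $1<p\le2$, inequality \eqref{CZ} follows from a short $L^2$ argument and from the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}. For $p>2$ duality is of no help, since $\Mo$ and $\Lo$ do not commute. There is also no extra regularity to interpolate with, see Remark \ref{R:sharp}. The obstruction is that one rare jump can turn a slowly varying function into a rapidly oscillating one.

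Our idea is to commute $\Mo$ with the translation by a random path of the process generated by $\Lo$. The errors are differences in central directions, which depend on the path. We run a second process in the centre, whose jumps are exactly these directions. The errors then become covariations of martingales, and they are small when the central noise is strong. The price paid for adding the noise is measured by a central operator $\Lambda$, and $\Lambda^2$ is in turn controlled by $\Lo$.

We stress that we do not settle the corresponding questions in step three or higher, or for non-symmetric jump measures. In particular, the class in \cite{GT} is covered only when $B^2=0$.

\medskip

The paper is organized as follows. In Sections \ref{S:walks}--\ref{S:riesz} we work on finite groups, where every operator is a matrix and only the constants matter. Section \ref{S:walks} contains the case $p\le2$ and the classical tools that we use. The central noise is introduced in Section \ref{S:noise}. In Sections \ref{S:cz} and \ref{S:riesz} we prove the finite versions of \eqref{CZ} and \eqref{R}. In Section \ref{S:lie} we transfer them to Lie groups.

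\subsection{Notation}
We write $[g,h]=ghg^{-1}h^{-1}$, and $[A,B]=AB-BA$ for operators. We let $R_hu(x)=u(xh)$ and $d_h=R_h-I$, so that $R_gR_h=R_{gh}$. A finite group $G$ carries its uniform probability, and $L^q_0$ is the space of functions of mean zero in $L^q=L^q(G)$. For a sequence $F=(F_k)_{k\in\mathbb Z}$ we put $\|F\|_q=\|(\sum_k|F_k|^2)^{1/2}\|_q$. Operators $T_k$ are called \emph{R-bounded} on $L^q$ if $\|(T_kF_k)\|_q\le C\|F\|_q$. Bounded operators on $L^q$ are tacitly extended to functions with values in a Hilbert space, by the Marcinkiewicz-Zygmund theorem. Unless we say otherwise, $C$ depends only on the Lebesgue exponents involved.

\section{Random walks on finite two-step groups}\label{S:walks}

Let $G$ be a finite group whose commutator subgroup $Z$ is central. Then $[g,h]$ is multiplicative in each variable, and
\begin{equation}\label{comm}
[d_h,R_g]=d_{[h,g]}R_gR_h.
\end{equation}
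For a function $\eta$ on $G$ we set $L_\eta=-\sum_h\eta(h)d_h$, and we call $\eta$ symmetric if $\eta(h^{-1})=\eta(h)$. We fix a symmetric $\nu\ge0$, a symmetric complex $\mu$ with $|\mu|\le\nu$, an element $y\in G$ and a number $\kappa\ge0$. We define
\[
\sigma=\nu+\kappa\one_y,\qquad\Lo=L_\sigma,\qquad P_t=e^{-t\Lo}.
\]
The one-sided jump $y$ will produce the drift. We regard $\nabla u=(d_hu)_{h\in G}$ as a function with values in $\ell^2(G,\nu)$. One has
\begin{equation}\label{form}
L_\mu=\frac12\sum_h\mu(h)d_h^*d_h,\qquad2\operatorname{Re}\langle\Lo u,u\rangle=\sum_h\sigma(h)\|d_hu\|_2^2.
\end{equation}
By working on one coset at a time, we may assume that the support of $\sigma$ generates $G$. Then $\Lo$ is invertible on $L^2_0$.

We begin with the $L^2$ theory. It rests on the elementary fact that the centre acts trivially on the tensor product of an irreducible representation with its conjugate.

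\begin{lemma}\label{L:L2}
The following estimates hold:
\begin{itemize}
\item[(i)] $\|L_\mu u\|_2\le7\|\Lo u\|_2$;
\item[(ii)] if $\kappa=0$, then $\|(I+t\Lo)^{-2}\nabla u\|_2\le Ct^{-1/2}\|u\|_2$ for $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to argue in an irreducible unitary representation $\pi$. Let $\lambda$ be the least singular value of $\Lo$ in $\pi$, attained at the unit vector $\phi$. Put $Vv=v\otimes\bar\phi$, and mark with a tilde the operators of the representation $\pi\otimes\bar\pi$. For $\eta=\mu$ or $\sigma$,
\begin{equation}\label{leib}
\tilde L_\eta Vv=VL_\eta v+v\otimes L_\eta\bar\phi-\sum_h\eta(h)\,d_hv\otimes d_h\bar\phi.
\end{equation}
By \eqref{form}, $\sum\sigma(h)\|d_h\phi\|^2\le2\lambda$. Since $\lambda\|v\|\le\|\Lo v\|$, the last sum in \eqref{leib} has norm at most $2(\lambda\operatorname{Re}\langle\Lo v,v\rangle)^{1/2}\le2\|\Lo v\|$.

(i) It follows that $\|\tilde\Lo Vv\|\le4\|\Lo v\|$. The representation $\pi\otimes\bar\pi$ is trivial on $Z$, so it is a sum of characters $\xi$. For each of them
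\[
\Big|\sum\mu(h)(1-\xi(h))\Big|\le\sum\nu(h)(1-\operatorname{Re}\xi(h))\le\Big|\sum\sigma(h)(1-\xi(h))\Big|.
\]
Hence $\|\tilde L_\mu Vv\|\le4\|\Lo v\|$. We apply $V^*$ to \eqref{leib} with $\eta=\mu$, and use $|\langle L_\mu\bar\phi,\bar\phi\rangle|\le\lambda$. This gives (i).

(ii) Now $\Lo\ge\lambda$ is self-adjoint. By \eqref{leib}, the operator $D=\tilde\Lo V-V\Lo$ satisfies $\|Dv\|\le3\lambda^{1/2}\|\Lo^{1/2}v\|$. With $J=(I+t\Lo)^{-1}$ we have $VJ=\tilde J(V+tDJ)$. Taking adjoints, $J=(V+tDJ)^*\tilde JV$. Since $\|J\|\le(1+t\lambda)^{-1}$, we obtain
\[
\|J^2w\|\le\frac{1+2\sqrt{t\lambda}}{1+t\lambda}\,\|\tilde JVw\|.
\]
We take $w=d_hv$, for which $Vw=\tilde d_hVv-R_hv\otimes d_h\bar\phi$. As $\tilde J$ commutes with $\tilde d_h$, formula \eqref{form} gives $\sum\nu(h)\|\tilde JVd_hv\|^2\le C(t^{-1}+\lambda)\|v\|^2$. This proves (ii).
\end{proof}

\begin{proposition}\label{P:small}
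For $1<p\le2$ one has $\|L_\mu u\|_p\le C\|\Lo u\|_p$.
\end{proposition}

\begin{proof}
We follow the method of \cite{OSS}. Let $\varepsilon>0$ and $K=L_\mu(\Lo+\varepsilon)^{-1}$. By Lemma \ref{L:L2} and \eqref{form}, $\|K\|_{2\to2}\le7$. Given $f\ge0$ and $\alpha>0$, the contraction principle gives a solution $v\ge0$ of
\[
\Big(\varepsilon+\sum\sigma(h)\Big)v=\Big(f-\alpha+\sum\sigma(h)R_hv\Big)^+.
\]
The function $g=f-(\Lo+\varepsilon)v$ equals $\alpha$ where $v>0$. Where $v=0$ we have $g=f+\sum\sigma(h)R_hv\le\alpha$, so that $|L_\mu v|\le\alpha$ there. Thus $0\le g\le\alpha$, and $\|g\|_1\le\|f\|_1$. Since $Kf=Kg+L_\mu v$,
\[
|\{|Kf|>2\alpha\}|\le|\{v>0\}|+49\alpha^{-2}\|g\|_2^2\le50\alpha^{-1}\|f\|_1.
\]
We conclude by the Marcinkiewicz theorem, letting $\varepsilon\to0$.
\end{proof}

\begin{remark}\label{R:sharp}
On an abelian group one has $\|L_\mu^su\|_2\le\|L_\nu^su\|_2$ for all $s>0$ when $0\le\mu\le\nu$. In step two no uniform bound of this kind holds for any $s>1$. Let $a,b$ be two reflections that generate the dihedral group of order eight, acting on $\mathbb C^2$ as anticommuting involutions. Take $\mu=N\one_a$ and $\nu=\mu+\one_b$. The lowest eigenvalue of $L_\nu$ is $N+1-\sqrt{N^2+1}<1$. Its unit eigenvector has a component of size about $1/(2N)$ in the eigenspace where $L_\mu=2N$.
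\end{remark}

We next recall three classical tools.

\smallskip
\noindent\emph{Martingale inequalities.} We use the Burkholder-Davis-Gundy inequalities, and the dual form of Doob's inequality: for a filtration $\mathscr F_s$ and $g_s\ge0$,
\begin{equation}\label{doob}
\Big\|\int\E[g_s|\mathscr F_s]\,ds\Big\|_q\le C\Big\|\int g_s\,ds\Big\|_q,\qquad1\le q<\infty.
\end{equation}
The same is true for sums. Applied to squares, this gives Stein's inequality for $q\ge2$. If $N$ is the integral of a predictable $H$ against a compensated Poisson measure of intensity $\gamma$, and $2\le q<\infty$, then (see \cite{MR})
\begin{equation}\label{ros}
\|N\|_q\approx\Big\|\Big(\sum_s|\Delta N_s|^2\Big)^{1/2}\Big\|_q\approx\Big\|\Big(\int|H|^2d\gamma\Big)^{1/2}\Big\|_q+\Big(\E\int|H|^qd\gamma\Big)^{1/q}.
\end{equation}

\smallskip
\noindent\emph{The maximal ergodic theorem.} Let $S_s$ be a semigroup of positive operators, contractive on $L^1$ and $L^\infty$. The dual form of the theorem states that, for $a_k>0$ and $g_k\ge0$,
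\begin{equation}\label{erg}
\Big\|\sum_k\frac1{a_k}\int_0^\infty e^{-s/a_k}S_sg_k\,ds\Big\|_q\le C\Big\|\sum_kg_k\Big\|_q,\qquad1\le q<\infty.
\end{equation}
Positive operators with $T_k1\le1$ satisfy $|T_kF|^2\le T_k|F|^2$. They are therefore R-bounded on $L^q$ as soon as $\|\sum T_kg_k\|_{q/2}\le C\|\sum g_k\|_{q/2}$ for $g_k\ge0$. In particular, if $S_s=e^{-sA}$, the operators $(I+a_kA)^{-1}$ are R-bounded for $2\le q<\infty$.

\smallskip
\noindent\emph{Functional calculus.} Call $A$ \emph{admissible} if $A=L_\eta+c$ with $\eta\ge0$, $c\ge0$, and $A$ is invertible on $L^2_0$. Square roots of admissible operators are admissible, by Bochner's subordination. Let $\Sigma=\{|\arg z|<3\pi/5\}$, and let $A_1,A_2$ be admissible and commute. They generate positive contraction semigroups. By \cite{HP} and \cite{LLL}, for $1<q<\infty$ and $m$ holomorphic in $\Sigma\times\Sigma$, one has $\|m(A_1,A_2)\|\le C\sup|m|$ on $L^q_0$. In particular $\|A_1^{it}\|\le Ce^{2|t|}$. By Khintchine's inequality and duality, if $\sup\sum_k|m_k|\le1$, then on $L^q_0$
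\begin{equation}\label{LP}
\|(m_k(A_1,A_2)u)\|_q\le C\|u\|_q,\qquad\Big\|\sum_km_k(A_1,A_2)F_k\Big\|_q\le C\|F\|_q.
\end{equation}

\smallskip
From now on, until the end of Section \ref{S:riesz}, we fix $2<p<\infty$ and put $\theta=1/(p-1)$. We define
\[
\varphi(z)=\Big(1-\frac{z^8}{(1+z)^8}\Big)^8,\qquad\psi(z)=\varphi(z)-\varphi(2z),\qquad n(z)=\frac z{(1+z)^2}.
\]
In $\Sigma$ one has $|\psi(z)|\le C\min\{|z|^8,|z|^{-8}\}$ and $\sum_k\psi(2^kz)=1$. For $x>0$ one has $n(x)n(2^mx)\le2^{-|m|}$. The next lemma is an argument in the style of \cite{DRF}.

\begin{lemma}\label{L:sum}
Let $A$ be admissible. Let $T_k$ map $L^2_0$ to functions of mean zero, possibly Hilbert-valued. Suppose that the $T_k$ are R-bounded on $L^{2p}_0$ with constant $K$, and that
\[
\|n(2^{k+m}A)T_k\|_{2\to2}\le K'2^{-|m|/4},\qquad k,m\in\mathbb Z.
\]
Then $\|\sum_kT_kF_k\|_p\le CK^{1-\theta}(K')^\theta\|F\|_p$.
\end{lemma}

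\begin{proof}
We write
\[
\sum_kT_kF_k=\sum_m\sum_k(\psi/n)(2^{k+m}A)\;n(2^{k+m}A)T_kF_k.
\]
By \eqref{LP} the inner sum is bounded by $C\|(n(2^{k+m}A)T_kF_k)_k\|_p$. The operators $n(2^jA)=(I+2^jA)^{-1}-(I+2^jA)^{-2}$ are R-bounded on $L^{2p}$. Interpolation between $L^2(\ell^2)$ and $L^{2p}(\ell^2)$ gives the bound $CK^{1-\theta}(K'2^{-|m|/4})^\theta\|F\|_p$, which we sum over $m$.
\end{proof}

\section{The central noise}\label{S:noise}

Let $X_s$ be the random walk that starts at $e$ and is multiplied on the right by $h$ at rate $\sigma(h)$. We denote its probability space by $\Omega$ and its filtration by $\mathscr F_s$. Thus $P_s=\E R_{X_s}$. Given a parameter $0<\delta\le1$, we put
\[
\tau_k=\delta4^k,\qquad I_k=[\tau_k,2\tau_k],\qquad J_k=(I+4^k\Lo)^{-1}.
\]
The intervals $I_k$ are disjoint. For a family of functions $H_{s,h}$ on $G$, and $\eta\ge0$, we set
\[
\nn H_{q,\eta}=\Big\|\Big(\int_0^\infty\sum_h\eta(h)|H_{s,h}|^2ds\Big)^{1/2}\Big\|_q+\Big(\int_0^\infty\sum_h\eta(h)\|H_{s,h}\|_q^q\,ds\Big)^{1/q}.
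\]
In the proofs we may assume that only finitely many intervals $I_k$ are involved, since the constants do not depend on their number.

\begin{lemma}\label{L:walk}
Let $2\le q<\infty$ and $v_k=J_k^2F_k$.
\begin{itemize}
\item[(i)] For $1\le\vartheta\le2$, the sequences $(R_{X_{\vartheta\tau_k}}v_k)$ and $(R_{X_{\vartheta\tau_k}}\tau_k\Lo v_k)$ have norm at most $C\|F\|_q$ in $L^q(G\times\Omega;\ell^2)$.
\item[(ii)] Let $H_{s,h}=R_{X_{s-}}d_hv_k$ for $s\in I_k$, and $H_{s,h}=0$ for other $s$. Let $N$ be the integral of $H$ against the compensated jump measure of $X$. Then
\[
\|N\|_{L^q(G\times\Omega)}+\big(\E\nn H_{q,\sigma}^q\big)^{1/q}\le C\|F\|_q.
\]
\item[(iii)] If $O_s$ is a bounded operator-valued process adapted to $\mathscr F_s$, then
\begin{align*}
\E\int_{I_k}O_sR_{X_s}v_k\,ds={}&\E\Big[\Big(\int_{I_k}O_s\,ds\Big)R_{X_{2\tau_k}}v_k\Big]\\
&+\int_1^2\E\Big[\Big(\int_{\tau_k}^{\vartheta\tau_k}O_s\,ds\Big)R_{X_{\vartheta\tau_k}}\tau_k\Lo v_k\Big]d\vartheta.
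\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Both $v_k$ and $\tau_k\Lo v_k$ have the form $J_kg_k$ with $\|g\|_q\le C\|F\|_q$. For $s\le2\cdot4^k$, the Markov property and Jensen's inequality give
\[
|R_{X_s}J_kg_k|^2\le e^2\,\E\Big[4^{-k}\int_0^\infty e^{-r/4^k}R_{X_r}|g_k|^2\,dr\,\Big|\,\mathscr F_s\Big].
\]
We sum over $k$ and apply \eqref{doob} in $L^{q/2}(G\times\Omega)$. We then apply \eqref{erg} to the measure-preserving semiflow that sends $x$ to $xX_r$ and shifts the increments of the walk by $r$.

(ii) The increment of $N$ over $I_k$ is
\[
R_{X_{2\tau_k}}v_k-R_{X_{\tau_k}}v_k+\int_1^2R_{X_{\vartheta\tau_k}}\tau_k\Lo v_k\,d\vartheta.
\]
The bound on $N$ follows from (i) and Burkholder's inequality. The bound on $H$ then follows from \eqref{ros}.

(iii) By Dynkin's formula, for $s\in I_k$,
\[
R_{X_s}v_k=\E\Big[R_{X_{2\tau_k}}v_k+\int_s^{2\tau_k}R_{X_r}\Lo v_k\,dr\,\Big|\,\mathscr F_s\Big].
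\]
We apply $O_s$, integrate, and use Fubini's theorem.
\end{proof}

We now introduce the main object of the paper. Consider the symmetric function
\[
\rho=\nu+\kappa\sum_{i\ge0}2^{-i}\big(\one_{y^{2^i}}+\one_{y^{-2^i}}\big)\ge\sigma.
\]
For each path of $X$, and each $\beta\ge1/2$, we define
\[
z_s(h)=[h,X_s]\in Z,\qquad\Psi_s=-\sum_h\rho(h)d_{z_s(h)},\qquad\Theta^\beta_s=\exp\Big(-\beta\int_0^s\Psi_r\,dr\Big).
\]
The $\Theta_s^\beta$ are self-adjoint Markov operators, adapted to $\mathscr F_s$. They commute with every $R_g$. The following estimates hold for each fixed path of $X$.

\begin{lemma}\label{L:noise}
Let $2\le q<\infty$ and $\beta\ge1/2$.
\begin{itemize}
\item[(i)] For any family $H_{s,h}$,
\[
\Big\|\int_0^\infty\sum_h\rho(h)\,\Theta_s^\beta d_{z_s(h)}H_{s,h}\,ds\Big\|_q\le C\beta^{-1/2}\nn H_{q,\rho}.
\]
\item[(ii)] Let $I_k'\subset I_k$ be intervals. If $H_{s,h}=d_{z_s(h)}\Theta_s^\beta F_k$ for $s\in I_k'$, and $H_{s,h}=0$ for other $s$, then $\nn H_{q,\rho}\le C\|F\|_q$.
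\item[(iii)] If $g_s\ge0$, then $\|\int\Theta_s^\beta g_s\,ds\|_q\le C\|\int g_s\,ds\|_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a large time $T$. Let $\Pi$ be a Poisson process on $(0,T]\times G$ of intensity $\frac\beta2\rho(h)\,ds$. Let $x$ be independent of $\Pi$ and uniform in $G$. We set
\[
\xi_s=x\prod_{(r,h)\in\Pi,\ r>s}z_r(h),\qquad U_s=\Theta_s^{\beta/2}.
\]
Let $\mathscr G_s$ be generated by $x$ and by the points of $\Pi$ later than $s$. This is a filtration in reversed time, and every $\xi_s$ is uniform. By the symmetry of $\rho$, for any function $w$,
\begin{equation}\label{rota}
\E[w(\xi_0)|\mathscr G_s]=U_sw(\xi_s),\qquad\E[w(\xi_s)|\xi_0]=U_sw(\xi_0).
\end{equation}
The martingale $U_sw(\xi_s)$ is the compensated integral of $d_{z_s(h)}U_sw(\xi_s)$. Statement (iii) follows at once from \eqref{rota} and \eqref{doob}, as in Rota's theorem, see \cite{St}.

(i) Let $N'$ be the compensated integral of $U_sH_{s,h}(\xi_s)=\E[H_{s,h}(\xi_0)|\mathscr G_s]$. By \eqref{ros} and Stein's inequality, $\|N'\|_q\le C\beta^{1/2}\nn H_{q,\rho}$. On the other hand,
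\[
\E\big[N'\,\overline{w(\xi_0)}\big]=\frac\beta2\int\sum_h\rho(h)\langle U_sH_{s,h},d_{z_s(h)}U_sw\rangle\,ds.
\]
Since $d_{z_s(h)}^*=d_{z_s(h^{-1})}$, the claim follows by duality, after replacing $H_{s,h}$ with $H_{s,h^{-1}}$.

(ii) Let $I_k'=[a_k,b_k]$. Let $N''$ be the compensated integral of the process that equals $d_{z_s(h)}U_sF_k(\xi_s)$ on $I_k'$ and zero elsewhere. Then
\[
N''=\sum_k\big(U_{a_k}F_k(\xi_{a_k})-U_{b_k}F_k(\xi_{b_k})\big)
\]
is a sum of martingale differences. By the inequalities of Burkholder and Stein, $\|N''\|_q\le C\|F\|_q$. Jensen's inequality and \eqref{rota} give, for $r=2$ and $r=q$,
\[
|H_{s,h}(\xi_0)|^r\le\E\big[\,|d_{z_s(h)}U_sF_k(\xi_s)|^r\,\big|\,\xi_0\big].
\]
We conclude by \eqref{ros}.
\end{proof}

We next measure the size of the noise. Decompose $L^2_0$ into the eigenspaces $\mathscr H_\chi$ of $Z$, where $\chi$ runs over the characters of $Z$. Every $R_g$ preserves $\mathscr H_\chi$, and $\Psi_s,\Theta_s^\beta$ act on it as scalars. Let $\lambda(\chi)>0$ be the least singular value of $\Lo$ on $\mathscr H_\chi$, and let $\lambda_*=\min_\chi\lambda(\chi)$. We define
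\[
\Phi_s=\E\,\Theta_s^1,\qquad\Lambda=\lambda_*^{1/2}+\int_0^\infty(I-\Phi_s)\,s^{-3/2}\,ds.
\]
The operator $\Lambda$ is admissible, and it too is a scalar on each $\mathscr H_\chi$. Since $1-\Phi_s$ increases with $s$, we have $1-\Phi_s\le\frac12\sqrt s\,\Lambda$. Hence, for $\beta\ge1$,
\begin{equation}\label{level}
\E\big(1-\Theta_{2\tau_k}^\beta\big)\le\beta(1-\Phi_{2\tau_k})\le\beta\,2^k\Lambda\qquad\text{on each }\mathscr H_\chi.
\end{equation}

\begin{lemma}\label{L:level}
For $u\in L^p_0$ one has $\|\Lambda^2u\|_p\le C\|\Lo u\|_p$ and $\|\Lambda u\|_p\le C\|\Lo^{1/2}u\|_p$.
\end{lemma}

\begin{proof}
Choose a unit vector $v\in\mathscr H_\chi$ with $\|\Lo v\|_2=\lambda(\chi)$. For $|\omega|=1$ we have
\[
\sum_{i\ge0}2^{-i}|\omega^{2^i}-1|^2\le\sum_{i\ge0}2^{-i}\min\{4^i|\omega-1|^2,4\}\le C|\omega-1|.
\]
The spectral theorem for $R_y$ and Lemma \ref{L:L2} give
\[
\|L_\rho v\|_2\le\|L_\nu v\|_2+C\|\kappa d_yv\|_2\le C\lambda(\chi).
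\]
Let $Y$ be a walk with rates $\rho$, independent of $X$. Let $W$ be the walk with rates $\sigma+\rho$ that performs the jumps of both, in chronological order. Moving the jumps of $Y$ to the left, we find $W_s=c_sY_sX_s$. Here $c_s$ is the product of the $[X_r,h]$ over the jumps $(r,h)$ of $Y$ with $r\le s$. Thus $\E[R_{c_s}|X]=\Theta_s^1$, and on $\mathscr H_\chi$
\[
2(1-\Phi_s)=\E\|d_{c_s}v\|_2^2\le3\,\E\big(\|d_{W_s}v\|_2^2+\|d_{Y_s}v\|_2^2+\|d_{X_s}v\|_2^2\big)\le Cs\lambda(\chi).
\]
In the last step we used $\E\|d_{X_s}v\|_2^2=2\operatorname{Re}\langle v-P_sv,v\rangle\le2s\|\Lo v\|_2$, and its analogues for $Y$ and $W$. It follows that $\Lambda^2\le C\lambda(\chi)$ on $\mathscr H_\chi$. Hence $\|\Lambda^{2\ell}\Lo^{-\ell}\|_{2\to2}\le C^\ell$ for all $\ell\in\mathbb N$.

Take $\ell=\lceil p\rceil$, and define $q\in(1,\infty)$ by $\frac1p=(1-\frac1\ell)\frac1q+\frac1{2\ell}$. The family $e^{z^2}\Lambda^{2z}\Lo^{-z}$ is bounded on $L^q_0$ when $\operatorname{Re}z=0$, and on $L^2_0$ when $\operatorname{Re}z=\ell$. Stein's interpolation theorem at $z=1$ gives the first inequality. The three lines theorem on $L^p_0$, between $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$, gives the second.
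\end{proof}

\section{The Calder\'on-Zygmund inequality for $p>2$}\label{S:cz}

Besides $\delta$, we use two parameters $\beta,M\ge1$, and we write $\Theta_s=\Theta_s^\beta$. The constants $C$ in this section do not depend on $\delta,\beta,M$. All functions have mean zero. We introduce the Markov operators
\[
A_k=\frac1{\tau_k}\int_{I_k}\E[\Theta_sR_{X_s}]\,ds,\qquad B_k=\frac1{\tau_k}\int_{I_k}P_s\,ds.
\]
The $B_k$ commute with $\Lo$. Our first lemma shows that the $A_k$ almost commute with both $\Lo$ and $L_\mu$.

\begin{lemma}\label{L:comm}
Let $v_k=J_k^2F_k$, and let $\eta=\mu$ or $\eta=\sigma$. Then
\[
\Big\|\sum_k\tau_k[L_\eta,A_k]v_k\Big\|_p\le C\beta^{-1/2}\|F\|_p,\qquad\Big\|\sum_k\tau_kB_kL_\mu v_k\Big\|_p\le C\|F\|_p.
\]
\end{lemma}

\begin{proof}
Let $H$ and $N$ be as in Lemma \ref{L:walk}(ii). By \eqref{comm}, writing $R_h=d_h+I$,
\begin{equation}\label{split}
\tau_k[d_h,A_k]v_k=\E\int_{I_k}\Theta_sd_{z_s(h)}H_{s,h}\,ds+\E\int_{I_k}\Theta_sd_{z_s(h)}R_{X_s}v_k\,ds.
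\end{equation}
We multiply by $\eta(h)$ and sum over $h$ and $k$. Since $|\eta|\le\sigma\le\rho$, we have $\nn{(\eta/\rho)H}_{p,\rho}\le\nn H_{p,\sigma}$. By Lemma \ref{L:noise}(i) and Lemma \ref{L:walk}(ii), the first terms contribute at most $C\beta^{-1/2}\|F\|_p$.

The second terms involve $D_s=\sum_h\eta(h)d_{z_s(h)}$, which we rewrite as an operator of second order. For the symmetric part of $\eta$ we use $d_z+d_{z^{-1}}=-d_zd_{z^{-1}}$. For the one-sided jump we iterate $d_z=\frac12d_{z^2}-\frac12d_z^2$, which gives Marchaud's identity
\[
d_z=-\sum_{i\ge0}2^{-i-1}d_{z^{2^i}}^2.
\]
By the definition of $\rho$ we obtain
\[
D_s=\sum_h\rho(h)\,d_{z_s(h)}\big(a(h)d_{z_s(h^{-1})}+b(h)d_{z_s(h)}\big),\qquad|a|,|b|\le1.
\]
We write $\Theta_s=\Theta_s^{\beta/2}\Theta_s^{\beta/2}$ and apply parts (i) and (ii) of Lemma \ref{L:noise}. For each path, any intervals $I_k'\subset I_k$ and any $F'$, this gives
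\[
\Big\|\sum_k\Big(\int_{I_k'}\Theta_sD_s\,ds\Big)F_k'\Big\|_p\le C\beta^{-1/2}\|F'\|_p.
\]
Parts (iii) and (i) of Lemma \ref{L:walk}, with $O_s=\Theta_sD_s$, now show that the second terms contribute at most $C\beta^{-1/2}\|F\|_p$.

For the last estimate we pair two martingales, as in \cite{BB}. Let $w\in L^{p'}$, and let $x$ be uniform and independent of $X$. The process $w_s=P_s^*w(xX_s)$ is the conditional expectation of $w(x)$ given $(xX_r)_{r\ge s}$, so it is a reversed martingale. By \eqref{form}, and since $xX_s$ is uniform,
\begin{align*}
\Big|\Big\langle\sum_k\tau_kB_kL_\mu v_k,w\Big\rangle\Big|&\le\frac12\,\E\int_0^\infty\sum_h\sigma(h)\,|H_{s,h}(x)|\,|d_hP_s^*w(xX_{s-})|\,ds\\
&=\frac12\,\E\sum_s|\Delta N_s|\,|\Delta w_s|.
\end{align*}
By the inequalities of Cauchy-Schwarz, H\"older and Burkholder-Davis-Gundy, the right-hand side is at most $C\|N\|_p\|w\|_{p'}\le C\|F\|_p\|w\|_{p'}$.
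\end{proof}

The next lemma shows that $A_k$ is close to $B_k$ where $2^k\Lambda$ is small.

\begin{lemma}\label{L:error}
One has
\[
\Big\|\sum_k(B_k-A_k)(I+2^kM\Lambda)^{-2}F_k\Big\|_p\le C(\beta/M)^\theta\|F\|_p.
\]
\end{lemma}

\begin{proof}
Let $g_k\ge0$. By Lemma \ref{L:noise}(iii), and by \eqref{erg} for the semiflow used in Lemma \ref{L:walk},
\[
\Big\|\sum_kA_kg_k\Big\|_p\le C\,\E\Big\|\sum_k\frac1{\tau_k}\int_{I_k}R_{X_s}g_k\,ds\Big\|_p\le C\Big\|\sum_kg_k\Big\|_p.
\]
Thus the $A_k$ are R-bounded on $L^{2p}$. By \eqref{erg} so are the $B_k$, and hence so are the operators $T_k=(B_k-A_k)(I+2^kM\Lambda)^{-2}$.

On $\mathscr H_\chi$ let $x$ be the value of $2^kM\Lambda$. By \eqref{level}, $\|B_k-A_k\|_{2\to2}\le\beta x/M$ there. Therefore
\[
\|n(2^{k+m}M\Lambda)T_k\|_{2\to2}\le\frac\beta M\sup_{x>0}n(2^mx)n(x)\le\frac\beta M2^{-|m|}.
\]
We conclude by Lemma \ref{L:sum} with $A=M\Lambda$.
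\end{proof}

These two lemmas suggest measuring frequencies by
\[
\So=\Lo^{1/2}+M\Lambda.
\]
We use the functional calculus of the pair $(\Lo,M\Lambda)$, in which $\So$ has the symbol $\zeta=z_1^{1/2}+z_2$. On $\Sigma\times\Sigma$ the arguments of $z_1^{1/2}$ and $z_2$ differ by at most $9\pi/10$. Thus $\zeta\in\Sigma$ and $|\zeta|\approx|z_1|^{1/2}+|z_2|$. Using also $\zeta^3=z_1(z_1^{1/2}+3z_2)+z_2^2(z_2+3z_1^{1/2})$, we obtain
\begin{equation}\label{equiv}
\|\So^2u\|_p\approx\|\Lo u\|_p+\|(M\Lambda)^2u\|_p.
\end{equation}
We decompose $u=\sum_ku_k$, where $u_k=\psi(2^k\So)u$. By \eqref{LP}, for $j=0,1,2$,
\begin{equation}\label{pieces}
\Big\|\Big(2^{-jk}(I+4^k\Lo)^2(I+2^kM\Lambda)^2u_k\Big)\Big\|_p\le C\|\So^ju\|_p.
\end{equation}
The same holds if either squared factor is omitted. The $u_k$ are $O(2^{-8|k|})$ in a finite-dimensional space, so all the series below converge absolutely. We set
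\[
Eu=\sum_k(I-A_k)u_k.
\]

\begin{lemma}\label{L:choice}
Given $0<\varepsilon<1$, one can choose $\delta,\beta,M$, depending only on $p$ and $\varepsilon$, so that $(\beta/M)^\theta\le\varepsilon$ and
\[
\|\So^jEu\|_p\le\varepsilon\|\So^ju\|_p,\qquad j=1,2.
\]
\end{lemma}

\begin{proof}
We have $I-B_k=2\tau_k\Lo Q_k$, where $Q_k=\frac1{2\tau_k^2}\int_{I_k}\int_0^sP_r\,dr\,ds$. The $Q_k$ are R-bounded on $L^p$ by \eqref{erg}, and they commute with $\Lo$ and $\Lambda$. Hence
\[
\sum_k(I-B_k)u_k=2\delta\sum_kn(2^k\So)\,Q_k\,4^k\Lo\,(\psi/n)(2^k\So)u
\]
has norm at most $C\delta\|u\|_p$, by \eqref{LP}. Adding Lemma \ref{L:error}, with \eqref{pieces} for $j=0$, we find
\[
\|E\|_{p\to p}\le C\big(\delta+(\beta/M)^\theta\big).
\]
The operator $E$ commutes with $\Lambda$, and $\Lo Eu=E\Lo u-\sum_k[\Lo,A_k]u_k$. By \eqref{pieces} we can write
\begin{equation}\label{uk}
u_k=\delta^{-1}\tau_kJ_k^2F_k,\qquad\|F\|_p\le C\|\So^2u\|_p.
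\end{equation}
Lemma \ref{L:comm} and \eqref{equiv} therefore give
\[
\|\So^2E\So^{-2}\|_{p\to p}\le C\big(\delta+\delta^{-1}\beta^{-1/2}+(\beta/M)^\theta\big).
\]
Since $\|\So^{it}\|\le Ce^{2|t|}$, the three lines theorem gives the same bound for $\So E\So^{-1}$. We choose first $\delta$ small, then $\beta$ large, and finally $M$ large.
\end{proof}

We can now prove the finite version of our first main result.

\begin{theorem}\label{T:finiteCZ}
Let $1<p<\infty$. There is $C_p$, depending only on $p$, such that for all $G,\nu,\mu,y,\kappa$ as in Section \ref{S:walks} and all $u$,
\[
\|L_\mu u\|_p\le C_p\|\Lo u\|_p.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{P:small} we may assume $p>2$. We choose the parameters as in Lemma \ref{L:choice}. Let $C_*$ be the norm of $L_\mu\So^{-2}$ on $L^p_0$, which is finite since $G$ is finite. We start from the identity
\begin{equation}\label{key}
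L_\mu u=\sum_kB_kL_\mu u_k+\sum_k[L_\mu,A_k]u_k+\sum_k(A_k-B_k)L_\mu u_k+L_\mu Eu.
\end{equation}
By \eqref{uk} and Lemma \ref{L:comm}, the first two sums are bounded by $C\delta^{-1}\|\So^2u\|_p$. The last term is bounded by $\varepsilon C_*\|\So^2u\|_p$.

For the third sum we use that $\Lambda$ commutes with $L_\mu$, so that
\[
(I+2^kM\Lambda)^2L_\mu u_k=L_\mu\So^{-2}\big[(I+2^kM\Lambda)^2\psi(2^k\So)\So^2u\big].
\]
By \eqref{pieces}, this sequence has norm at most $CC_*\|\So^2u\|_p$. By Lemma \ref{L:error}, the third sum is then bounded by $C\varepsilon C_*\|\So^2u\|_p$.

We have shown that $C_*\le C\delta^{-1}+C\varepsilon C_*$. Taking $\varepsilon$ small, depending only on $p$, we obtain $C_*\le C_p$. Finally, \eqref{equiv} and Lemma \ref{L:level} give $\|\So^2u\|_p\le CM^2\|\Lo u\|_p$, and $M$ depends only on $p$.
\end{proof}

\section{The Riesz transform}\label{S:riesz}

We now apply the same scheme to $\nabla$. Here the sum over the scales requires Lemma \ref{L:sum}.

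\begin{lemma}\label{L:grad}
Let $\kappa=0$, and put $W_k=2^kJ_k^2(I+2^kM\Lambda)^{-2}$. There is $C_\delta$, depending only on $p$ and $\delta$, such that
\[
\Big\|\sum_kB_k\nabla W_kF_k\Big\|_p+\Big\|\sum_k[\nabla,A_k]W_kF_k\Big\|_p\le C_\delta\|F\|_p.
\]
\end{lemma}

\begin{proof}
Now $\rho=\sigma=\nu$. We verify the hypotheses of Lemma \ref{L:sum} for $T_k=B_k\nabla W_k$ and for $T_k'=[\nabla,A_k]W_k$.

\smallskip
\emph{R-boundedness on $L^{2p}$.} The resolvents of $\Lambda$ are R-bounded, so we may replace $W_kF_k$ with $2^kv_k$, where $v_k=J_k^2F_k$. Let $H$ be as in Lemma \ref{L:walk}(ii), and put $g=|H|^2$. By Jensen's inequality,
\[
\sum_k|B_k\nabla2^kv_k|^2\le\delta^{-1}\E\int\sum_h\nu(h)g_{s,h}\,ds.
\]
Lemma \ref{L:walk}(ii) with $q=2p$ settles the case of $T_k$.

For $T_k'$ we multiply \eqref{split} by $2^k/\tau_k$, and estimate the sum of squares over $k$ and $h$. Since $|\Theta_sd_zH|^2\le\Theta_s(4I+2d_z)g$, the first terms contribute at most
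\[
\delta^{-1}\E\int\sum_h\nu(h)\,\Theta_s\big(4I+2d_{z_s(h)}\big)g_{s,h}\,ds.
\]
By parts (iii) and (i) of Lemma \ref{L:noise}, the norm of this function in $L^p$ is at most
\[
C\delta^{-1}\E\Big(\Big\|\int\sum_h\nu(h)g_{s,h}\,ds\Big\|_p+\nn g_{p,\nu}\Big)\le C\delta^{-1}\E\nn H_{2p,\nu}^2\le C\delta^{-1}\|F\|_{2p}^2.
\]
Here we used that, for any measure, the $L^2$ norm is at most the sum of the $L^1$ and $L^p$ norms.

To the second terms we apply Lemma \ref{L:walk}(iii), with $O_s=\Theta_sd_{z_s(h)}$. For each path, any intervals $I_k'\subset I_k$ and any $F'$, we have
\[
\sum_{k,h}\nu(h)\Big|\frac{2^k}{\tau_k}\int_{I_k'}\Theta_sd_{z_s(h)}F_k'\,ds\Big|^2\le\delta^{-1}\sum_k\int_{I_k'}\sum_h\nu(h)|d_{z_s(h)}\Theta_sF_k'|^2ds.
\]
The required bound follows from Minkowski's inequality, Lemma \ref{L:noise}(ii) and Lemma \ref{L:walk}(i).

\smallskip
\emph{Decay in $L^2$.} For $T_k'$ we take $A=M\Lambda$. Let $v\in\mathscr H_\chi$, and let $x$ be the value of $2^kM\Lambda$ on $\mathscr H_\chi$. By \eqref{comm} and \eqref{level},
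\[
\|[\nabla,A_k]v\|_2^2\le\frac{2\|v\|_2^2}{\tau_k}\,\E\int_{I_k}\Psi_s\Theta_s^2\,ds\le\frac{2\|v\|_2^2}{\beta\tau_k}\,\E(1-\Theta_{2\tau_k})\le\frac{2x}{\tau_k}\|v\|_2^2.
\]
So $T_k'$ has norm at most $C\delta^{-1/2}n(x)^{1/2}$ on $\mathscr H_\chi$. It remains to note that $n(2^mx)n(x)^{1/2}\le2^{-|m|/2}$.

For $T_k$ we take $A=\Lo^{1/2}$. By \eqref{form}, $\|\nabla W_k\|_{2\to2}\le C$. If $m\le0$, the spectral theorem gives $\|n(2^{k+m}A)B_k\|_{2\to2}\le\delta^{-1/2}2^m$. If $m>0$, we use $n(2^{k+m}A)\le J_{k+m}^{1/2}$, the moment inequality and Lemma \ref{L:L2}(ii). They give
\[
\|n(2^{k+m}A)T_kF\|_2\le\|J_{k+m}^2\nabla W_kF\|_2^{1/4}\|\nabla W_kF\|_2^{3/4}\le C2^{-m/4}\|F\|_2.
\]
This completes the proof.
\end{proof}

\begin{theorem}\label{T:finiteR}
Let $2\le p<\infty$. There is $C_p$, depending only on $p$, such that for all $G,\nu,y,\kappa$ as in Section \ref{S:walks} and all $u$,
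\[
\|\nabla u\|_p\le C_p\|\Lo^{1/2}u\|_p.
\]
\end{theorem}

\begin{proof}
Suppose first that $\kappa=0$. The case $p=2$ is \eqref{form}, so let $p>2$. We choose the parameters as in Lemma \ref{L:choice}, and we let $C_*$ be the norm of $\nabla\So^{-1}$ on $L^p_0$. The identity \eqref{key} holds with $\nabla$ in place of $L_\mu$.

By \eqref{pieces}, $u_k=W_kF_k$ with $\|F\|_p\le C\|\So u\|_p$. So Lemma \ref{L:grad} bounds the first two sums by $C_\delta\|\So u\|_p$. Exactly as in Theorem \ref{T:finiteCZ}, Lemmas \ref{L:error} and \ref{L:choice} bound the other two terms by $C\varepsilon C_*\|\So u\|_p$. For small $\varepsilon$ we obtain $C_*\le C_p$. Moreover, $\|\So u\|_p\le CM\|\Lo^{1/2}u\|_p$ by Lemma \ref{L:level}.

For general $\kappa$ we thus have $\|\nabla u\|_p\le C\|L_\nu^{1/2}u\|_p$. For $c>0$, the operators $e^{z^2}(L_\nu+c)^z(\Lo+c)^{-z}$ are uniformly bounded on $L^p$ when $\operatorname{Re}z=0$. By Theorem \ref{T:finiteCZ}, they are also uniformly bounded when $\operatorname{Re}z=1$. Taking $z=1/2$ and letting $c\to0$, we obtain $\|L_\nu^{1/2}u\|_p\le C\|\Lo^{1/2}u\|_p$.
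\end{proof}

\section{The operators $\Lo$ on Lie groups}\label{S:lie}

We return to the setting of the introduction. The closure of $-\Lo$ from $C_c^\infty(\G)$ generates a convolution semigroup $P_t$ of contractions on $L^p(\G)$, see \cite{Du}. As in \cite{GT}, the square root is given by Balakrishnan's formula
\begin{equation}\label{bala}
\Lo^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}(u-P_tu)\,dt.
\end{equation}

\begin{theorem}\label{T:CZ}
For every $1<p<\infty$ there is a constant $C_p$ with the following property. Let $\G$ be any simply connected nilpotent Lie group of step at most two, and let $\Lo,\Mo$ be as in \eqref{L}, \eqref{M}. Then, for $u\in C_c^\infty(\G)$,
\[
\|\Mo u\|_p+\|X_0u\|_p\le C_p\|\Lo u\|_p.
\]
\end{theorem}

\begin{theorem}\label{T:R}
For every $2\le p<\infty$ there is a constant $C_p$ such that, for all $\G$ and $\Lo$ as in Theorem \ref{T:CZ} and all $u\in C_c^\infty(\G)$,
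\[
\|\Gamma(u)^{1/2}\|_p\le C_p\|\Lo^{1/2}u\|_p.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T:CZ} and \ref{T:R}]
We first extend Theorems \ref{T:finiteCZ} and \ref{T:finiteR} to $L^p(\G)$, for finitely supported $\nu$ and $\mu$. The support of $\sigma$ generates a finitely generated nilpotent group $G'$, which is residually finite and amenable.

Let $w$ be a finitely supported function on $G'$. Every finite subset of $G'$ injects into a finite quotient, so both inequalities hold for $w$ in $\ell^p(G')$. For $\Lo^{1/2}$ we use that, by \eqref{bala}, it is convolution with an $\ell^1$ function, whose tail has a uniformly small effect in all quotients.

Given $u\in L^p(\G)$, we now use Calder\'on's transference \cite{Ca}. We apply the inequalities to $w(g)=u(xg)\one_S(g)$, integrate their $p$-th powers over $x\in\G$, and divide by the cardinality of $S$. Letting $S$ run through a F\o lner sequence, we obtain both inequalities for $u$, with the same constants.

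We next approximate the operators. After an orthogonal change of $X_1,\dots,X_m$, we may assume that $(a_{ij})$ is diagonal. For $u\in C_c^\infty(\G)$, the map
\[
h\mapsto R_hu+R_{h^{-1}}u-2u
\]
is continuous into $L^p(\G)$, and its norm is $O(\min\{1,|\log h|^2\})$. We partition the set $\{1/\ell\le|\log h|\le\ell\}$ into finitely many sufficiently small cells. We move the masses that $\nu$ and $b\nu$ give to each cell to one of its points, and we symmetrize. At the points $\exp(\pm X_j/\ell)$ we add the masses $\ell^2$ and $a_{jj}\ell^2$, respectively. This gives finitely supported symmetric measures with $|\mu_\ell|\le\nu_\ell$.

Let $\Lo_\ell=L_{\nu_\ell}-\ell\,d_{\exp(X_0/\ell)}$. For $u\in C_c^\infty(\G)$ we have $\Lo_\ell u\to\Lo u$ and $L_{\mu_\ell}u\to\Mo u$ in $L^p(\G)$. This proves the bound for $\Mo u$. The bound for $X_0u$ follows, because $\Lo+X_0$ is one of the operators $\Mo$.

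Finally, $e^{-t\Lo_\ell}u\to P_tu$ in $L^p(\G)$ by the Trotter-Kato theorem. We also have $\|u-e^{-t\Lo_\ell}u\|_p\le\min\{2\|u\|_p,t\|\Lo_\ell u\|_p\}$. By \eqref{bala} and dominated convergence, $\Lo_\ell^{1/2}u\to\Lo^{1/2}u$ in $L^p(\G)$. Moreover, $\frac12\sum_h\nu_\ell(h)|d_hu|^2\to\Gamma(u)$ pointwise. Theorem \ref{T:R} now follows from Fatou's lemma.
\end{proof}

\end{document}
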